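\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the outage probability conjecture\\ for MISO channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Telatar \cite{telatar} conjectured that the outage probability of a Rayleigh fading channel is smallest when the power is shared equally among a subset of the transmit antennas. For one receive antenna this is known to hold \cite{AHT,JB}. We give a short proof of that case, in which only two antennas are varied. If the outage probability is stationary under transfers of power between the strongest antenna and a weaker active one, then moving all of their power to one of the two strictly lowers it.
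\end{abstract}

\section{The conjecture}

\begin{theorem}[Telatar's conjecture for MISO channels]\label{matrix}
Let $H$ be a row vector of $t$ independent standard complex Gaussian variables, and let $\xi(t)=\{Q\in\mC^{t\times t}: Q\geq 0,\ \tr Q\leq 1\}$. Write $u_k=(\frac1k,\ldots,\frac1k,0,\ldots,0)\in\mR^t$, with $k$ nonzero entries. For every $x>0$ there is a nonempty set $K(x)\subseteq\{1,\ldots,t\}$ such that
\[
\arg\min_{Q\in\xi(t)}\pp\{HQH^*\leq x\}=\{U\diag(u_k)U^* : k\in K(x),\ U \text{ unitary}\}.
\]
For all but finitely many $x>0$, the set $K(x)$ has a single element.
\end{theorem}

In \cite{AHT} the statement is printed with a single $k$ for every real $x$, but the two exceptions made above are necessary. For $x\leq 0$, every nonzero $Q$ is a minimizer. For $x>0$, two values of $k$ can tie, as $k=1$ and $k=2$ do when $t=2$ and $e^x=1+2x$.

The law of $H$ is unitarily invariant, so that of $HQH^*$ depends only on the eigenvalues of $Q$. The $|H_i|^2$ are exponential, and Theorem \ref{matrix} is therefore equivalent to the next statement.

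\begin{theorem}\label{vector}
Let $X_1,X_2,\ldots$ be independent exponential variables of mean $1$. For $q$ in $\theta(t)=\{q\in\mR_+^t:\sum_i q_i\leq 1\}$, put $F_q(x)=\pp\{\sum_i q_iX_i\leq x\}$. For every $x>0$ there is a nonempty set $K(x)\subseteq\{1,\ldots,t\}$ such that the minimizers of $F_q(x)$ over $\theta(t)$ are exactly the permutations of the vectors $u_k$, $k\in K(x)$. For all but finitely many $x>0$, the set $K(x)$ has a single element.
\end{theorem}

Proofs of the conjecture in this setting were published by Jorswieck and Boche \cite{JB} and by Abbe, Huang and Telatar \cite{AHT}. Sz\'ekely and Bakirov \cite{SB} studied the analogous problem for real Gaussian quadratic forms. We compare our argument with \cite{AHT}, not having consulted the full texts of \cite{JB,SB}. The proof in \cite{AHT} has three stages. Kuhn--Tucker conditions leave at most two distinct positive weights, and a second variation shows that the smaller one occurs once. The remaining one-parameter family is then handled by computing a convolution explicitly and analyzing a differential equation for its mode. We replace all three stages by a comparison with a single competitor, obtained by merging two weights.

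The tools are classical. The first-order term in Lemma \ref{transfer} is the derivative formula used in \cite{AHT,SB}; see also \cite[Lemma 2]{Yu}. Lemma \ref{shape} is a case of the bell shape of convolutions of exponentials, which goes back to Schoenberg and to Hirschman and Widder \cite{HW}; a count of zeros also gives the unimodality lemma of \cite{AHT}. Identity \eqref{bias} is the standard size-bias equation of an infinitely divisible density \cite{SvH}. A one-sign-change comparison like \eqref{mono} is used in \cite[Appendix]{RS} to compare modes. What we believe to be new is the merging step, together with Lemma \ref{sign}, which gives its sign. Everything we use is proved below.

\section{Proof}

For $c\geq 0$ and a bounded function $u$, set $T_cu(y)=\mathbb{E}\,u(y-cX_1)$. Thus $T_0u=u$, and for $c>0$,
\begin{equation}\label{T}
T_cu(y)=\frac1c\int_{-\infty}^y u(r)e^{(r-y)/c}\,dr,\qquad c\,T_cu'=u-T_cu.
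\end{equation}
The second formula is an integration by parts, valid when $u$ is also Lipschitz. If $u$ vanishes on $(-\infty,0)$, then $T_c$ divides its Laplace transform $\hat u(s)$ by $1+cs$.

Throughout, $g$ is the density of a sum $\sum_{j=1}^n w_jX_j$ with $n\geq 4$ and all $w_j>0$, so that $\hat g(s)=\prod_j(1+w_js)^{-1}$. By partial fractions,
\begin{equation}\label{form}
g(y)=\sum_{w}P_w(y)e^{-y/w},\qquad y\geq 0,
\end{equation}
where $w$ runs over the distinct weights and $P_w$ is a polynomial of degree less than the multiplicity of $w$. The convolution integral gives $g(y)\sim Cy^{n-1}$ as $y\downarrow 0$, with $C>0$. Hence $g,g',g''$ are continuous on $\mR$ and vanish on $(-\infty,0]$ and at $+\infty$, while $g'''$ is bounded and continuous except for a possible jump at $0$.

\begin{lemma}\label{transfer}
Let $a,b>0$ be two entries of $q$, and let $q'$ be obtained by replacing them with $a',b'\geq 0$, where $a'+b'=a+b$. Put $d=ab-a'b'$ and $g=T_aT_bf_q$, where $f_q$ is the density of $\sum_i q_iX_i$. Then
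\begin{equation}\label{expansion}
F_{q'}-F_q=d\,g'+d^2\,T_{a'}T_{b'}g'''.
\end{equation}
\end{lemma}

\begin{proof}
The weights of $g$ are the positive entries of $q$ together with an extra $a$ and an extra $b$, so there are at least four of them. Let $A=(1+as)(1+bs)$ and $B=(1+a's)(1+b's)$. Then $A=B+ds^2$, $\hat f_q=A\hat g$ and $\hat f_{q'}=A^2\hat g/B$. The Laplace transform of $F_{q'}-F_q$ is therefore
\[
\frac{A(A-B)}{sB}\,\hat g=ds\,\hat g+\frac{d^2s^3}{B}\,\hat g.
\]
This is the transform of the right side of \eqref{expansion}, and both sides are continuous.
\end{proof}

\begin{lemma}\label{shape}
Suppose that $x>0$ and $g'(x)=0$. Then $g'>0$ on $(0,x)$ and $g''(x)<0$. Moreover, if $g''(x)\leq\kappa<0$, then $\{y\leq x: g''(y)\leq\kappa\}$ is an interval $[z,x]$.
\end{lemma}

\begin{proof}
A nonzero function of the form \eqref{form}, regarded on all of $\mR$, has at most $n-1$ zeros counted with multiplicity. This follows by induction from Rolle's theorem, since dividing by one of the exponentials and differentiating lowers $\sum_w(1+\deg P_w)$ by one and loses at most one zero. On $(0,\infty)$, $g'''$ agrees with such a function having a zero of order $n-4$ at the origin. So $g'''$ has at most three positive zeros.

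Since $g'$ and $g''$ vanish at $0$ and at $+\infty$, Rolle's theorem shows that $g''$ has more positive zeros than $g'$, and that $g'''$ has more than $g''$. Thus $g',g'',g'''$ have exactly one, two and three positive zeros, and the zeros of consecutive derivatives interlace.

In particular, $g'>0$ on $(0,x)$. Let $y_1<x<y_2$ be the positive zeros of $g''$. From $g'(y_1)>0=g'(0)=g'(x)$ we get $g''\geq 0$ on $(-\infty,y_1]$ and $g''<0$ on $(y_1,y_2)$. On the latter interval $g''$ has only one critical point, so it decreases and then increases. This gives the last assertion.
\end{proof}

\begin{lemma}\label{sign}
Suppose that $x>0$ and $g'(x)=0$. Then $T_cg'''(x)<0$ for every $c\geq\max_j w_j$.
\end{lemma}

\begin{proof}
We have $-\frac{d}{ds}\hat g=\sum_j w_j(1+w_js)^{-1}\hat g$, that is,
\begin{equation}\label{bias}
y\,g(y)=\sum_j w_j\,T_{w_j}g(y).
\end{equation}
By Lemma \ref{shape}, $T_{w_j}g(x)<g(x)$ for each $j$, so \eqref{bias} gives $x<\sum_j w_j$. Differentiating \eqref{bias} twice and using $g'(x)=0$, we get $xg''(x)=\sum_j w_jT_{w_j}g''(x)$. With $v(y)=g''(y)-g''(x)$, this reads
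\[
\sum_j w_j\,T_{w_j}v(x)=\Big(x-\sum_j w_j\Big)g''(x)>0.
\]
Hence $T_{w_j}v(x)>0$ for some $j$.

By Lemma \ref{shape} again, there is $z\leq x$ with $v>0$ on $(-\infty,z)$ and $v\leq 0$ on $[z,x]$. Therefore
\begin{equation}\label{mono}
c\,e^{(x-z)/c}\,T_cv(x)=\int_{-\infty}^x v(y)\,e^{(y-z)/c}\,dy
\end{equation}
is strictly increasing in $c>0$: the integrand is strictly increasing in $c$ for $y<z$, and nondecreasing in $c$ for $z\leq y\leq x$. So $T_cv(x)>0$ for all $c\geq\max_j w_j$. As $v(x)=0$, formula \eqref{T} yields $c\,T_cg'''(x)=-T_cv(x)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
Fix $x>0$. Since $\pp\{\sum_i q_iX_i=x\}=0$ for every $q$, the map $q\mapsto F_q(x)$ is continuous, and it attains its minimum on $\theta(t)$. Let $q$ be any minimizer. Then $q\neq0$ because $F_0(x)=1$. Also $\sigma=\sum_i q_i$ equals $1$, since otherwise $F_{q/\sigma}(x)=F_q(\sigma x)<F_q(x)$.

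Let $b$ be the largest entry of $q$, and suppose that another entry $a$ satisfies $0<a<b$. Put $g=T_aT_bf_q$; its largest weight is $b$. Since $g'''$ is bounded, Lemma \ref{transfer} with $(a',b')=(a+\varepsilon,b-\varepsilon)$ gives
\[
F_{q'}(x)-F_q(x)=-\varepsilon(b-a)g'(x)+O(\varepsilon^2)
\]
for small $\varepsilon$ of either sign. Minimality forces $g'(x)=0$. Now merge the two weights, taking $(a',b')=(0,a+b)$. Lemmas \ref{transfer} and \ref{sign} give
\[
F_{q'}(x)-F_q(x)=(ab)^2\,T_{a+b}\,g'''(x)<0,
\]
a contradiction. So $q$ is a permutation of some $u_k$. By symmetry, the first assertion holds with $K(x)=\arg\min_k F_{u_k}(x)$.

It remains to count ties. For $j<k$, the ratio $f_{u_k}(y)/f_{u_j}(y)$ is a constant times $(ye^{-y})^{k-j}$, so it equals $1$ for at most two $y>0$. The difference $F_{u_k}-F_{u_j}$ vanishes at $0$ and at $+\infty$, so by Rolle's theorem it has at most one positive zero. Thus $K(x)$ has a single element except for at most $\binom t2$ values of $x$.
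\end{proof}

\section{Discussion}

Merging is a large move, but a few more lines show that \emph{local} minimizers have the same form. Take $q,a,b,g$ as in the last proof, with $g'(x)=0$, and let $0<a'<a$ and $b'=a+b-a'$. Put $\kappa=T_{b'}g''(x)$. By \eqref{T} and Lemmas \ref{shape} and \ref{sign},
\[
b'\kappa=-T_{b'}g'(x)<0,\qquad g''(x)-\kappa=b'\,T_{b'}g'''(x)<0.
\]
Lemma \ref{shape} thus applies at the level $\kappa$, and \eqref{mono} is strictly increasing in $c$ for $v=g''-\kappa$ as well. It vanishes at $c=b'$, so it is negative at $c=a'$. Hence
\[
(b'-a')\,T_{a'}T_{b'}g'''(x)=T_{a'}g''(x)-T_{b'}g''(x)<0,
\]
where the equality is read off from the Laplace transforms. By \eqref{expansion}, $F_{q'}(x)<F_q(x)$, and $q'$ can be taken arbitrarily close to $q$.

The argument relies on the exponential law in two places. The reciprocal of its Laplace transform is linear, which makes \eqref{expansion} exact, and the form \eqref{form} lets us count zeros. It also relies on having one receive antenna, so that the outage event concerns a weighted sum. For several receive antennas, Li, Yan and Gu \cite{LYG} report a counterexample to Telatar's conjecture already when $t=2$.

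\end{document}
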